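\documentclass[twoside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{T}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\newcommand{\QA}{Q_{\Aut}}

\title{AUT-INVARIANT QUASIMORPHISMS ON FREE PRODUCTS\\ WITH ARBITRARY FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any non-trivial free product other than the infinite dihedral group. We prove that $G$ has a non-zero homogeneous Aut-invariant quasimorphism vanishing on all proper free factors if and only if $G$ is not the union of its proper free factors. In that case an explicit counting construction gives an infinite-dimensional space of them. We also treat free products of arbitrarily many freely indecomposable groups and determine exactly which of them have non-zero homogeneous Aut-invariant quasimorphisms vanishing on letters. Factors whose isomorphism type occurs infinitely often turn out to contribute only homomorphisms.
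\end{abstract}

\section{Introduction}

Homogeneous quasimorphisms are always invariant under inner automorphisms, but the standard examples, such as the counting quasimorphisms of Brooks \cite{Brooks}, are usually moved by outer ones. Brandenbursky and Marcinkowski \cite{BM} found an infinite-dimensional space of homogeneous Aut-invariant quasimorphisms on the free group of rank two. Karlhofer \cite[Theorem 1]{Kar} obtained such a space, consisting of quasimorphisms that vanish on letters, for every free product of two freely indecomposable groups except the infinite dihedral group $D_\infty$. He extended this to many free products of finitely many factors in \cite{Kar2}. Fournier-Facio and Wade \cite{FW}, using the acylindrical hyperbolicity of automorphism groups established by Genevois and Horbez \cite{GenH}, then showed that the space of homogeneous Aut-invariant quasimorphisms is infinite-dimensional for all finitely generated groups with infinitely many ends. They deduced the same for all non-trivial free products of finitely many freely indecomposable groups, other than $D_\infty$ \cite[Section 5.4]{FW}.

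These results on free products all require a decomposition into \emph{finitely many} \emph{freely indecomposable} factors. We drop each of the two requirements, and in each case we obtain a necessary and sufficient condition.

We write $\QA(G)$ for the space of homogeneous Aut-invariant quasimorphisms on $G$, and $V(G)$ for the subspace of those that vanish on every proper free factor. In a free product of two freely indecomposable groups, the elements of proper free factors are the automorphic images of letters. So $V(G)$ is the space considered in \cite[Theorem 1]{Kar}. We say that a subset or an element \emph{fills} a group if it lies in no proper free factor. Evidently $V(G)=0$ unless some element fills $G$. Our first theorem says that this is the only obstruction apart from $D_\infty$.

\begin{T}\label{T1}
Let $G=A\ast B$, where $A$ and $B$ are arbitrary non-trivial groups, and suppose that $G\not\cong D_\infty$. The following are equivalent.
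\begin{enumerate}[label=(\roman*)]
\item $V(G)\neq0$.
\item Some element fills $G$.
\item Each of the groups $A$ and $B$ is filled by a finite subset.
\item $V(G)$ has dimension at least $2^{\aleph_0}$.
\end{enumerate}
\end{T}

Condition (iii) holds for all the free products covered by \cite{BM,Kar,Kar2,FW}, and whenever $G$ is the normal closure of a finite set. It also holds for groups that admit no decomposition into freely indecomposable factors, among them groups with $G\cong G\ast\Z$ or $G\cong G\ast G$ (Example \ref{wild}).

For the proof we show that certain segments in the Bass--Serre tree of $A\ast B$ have their two ends separated by an edge of \emph{every} free product decomposition of $G$. We call them barriers, and we count chains of automorphic images of a barrier. This uses neither generators of $\Aut(G)$ nor an action of $\Aut(G)$ on a hyperbolic space, and the resulting quasimorphisms have defect at most $12$. In particular it gives an elementary construction for free groups of any finite rank at least two.

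A free product of infinitely many non-trivial groups has no filling element, but it may have Aut-invariant quasimorphisms that are non-zero on some proper free factor. Our second theorem describes them.

\begin{T}\label{T2}
Let $G=\ast_{i\in I}G_i$ be a free product of an arbitrary family of freely indecomposable groups. If infinitely many $G_i$ are infinite cyclic, then $\QA(G)=0$. Otherwise, let $G_0$ be the free product of those $G_i$ whose isomorphism type occurs only finitely often in the family, and let $p\colon G\to G_0$ be the retraction killing the other factors. Then
\[
\QA(G)=p^*\QA(G_0)\oplus X,
\]
where $X$ is the space of Aut-invariant homomorphisms $G\to\R$ vanishing on $G_0$. In this case the elements of $\QA(G)$ that vanish on letters form an infinite-dimensional space if $G_0$ has at least two factors and $G_0\not\cong D_\infty$, and the zero space otherwise.
\end{T}

The first assertion is the familiar observation for free groups of infinite rank. The main point is the decomposition, which applies even when there are no transvections. For instance, every Aut-invariant quasimorphism on $\Z/3\ast\Z/3\ast\cdots$ is bounded. Aut-invariant norms behave differently, as the next statement shows.

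\begin{cor}\label{normcor}
Let $G$ be a free product of an arbitrary family of at least two freely indecomposable groups. Then $G$ has a stably unbounded Aut-invariant norm if and only if $G\not\cong D_\infty$ and only finitely many factors are infinite cyclic.
\end{cor}

Both theorems and the corollary are proved in Section 6. In Section 7 we draw the consequences for the Aut-invariant stable commutator length. One case is only partly settled here. If a free product has neither a filling element nor a decomposition into freely indecomposable factors, then $V(G)=0$, but we do not determine all of $\QA(G)$.

Several ingredients have precedents. Proposition \ref{separation} is a relative of Whitehead's cut vertex lemma \cite{Wh}, which Guirardel and Horbez \cite{GuiH} adapted to free products. Bestvina, Bridson and Wade \cite{BBW} used Whitehead's lemma to bound the overlap of a free factor of a free group with the axis of a filling element. Counting non-overlapping configurations of halfspaces follows Fern\'os, Forester and Tao \cite{FFT}. Our test words are of the kind used by Bestvina and Fujiwara \cite{BF}, and their exponents play the role of Karlhofer's codes. The use of many copies of a factor in Section 5 is modelled on the commuting conjugates arguments of \cite{BIP,Kot}.

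\section{Preliminaries}

\begin{defi}
A function $\psi\colon G\to\R$ is a \emph{quasimorphism} if its \emph{defect}
\[
D(\psi)=\sup_{g,h\in G}|\psi(gh)-\psi(g)-\psi(h)|
\]
is finite. It is \emph{homogeneous} if it is a homomorphism on each cyclic subgroup, and \emph{Aut-invariant} if $\psi\circ\alpha=\psi$ for all $\alpha\in\Aut(G)$.
\end{defi}

The \emph{homogenisation} $g\mapsto\lim_n\psi(g^n)/n$ is the unique homogeneous quasimorphism at bounded distance from $\psi$, and its defect is at most $2D(\psi)$ \cite[Chapter 2]{Cal}. A \emph{norm} is a subadditive function $\nu\colon G\to[0,\infty)$ vanishing exactly at the identity. We call it \emph{stably unbounded} if $\lim_n\nu(g^n)/n>0$ for some $g$.

A \emph{letter} of a free product is an element of one of the given factors. A subgroup $H\le G$ is a \emph{proper free factor} if $G=H\ast C$ with $C\ne1$; we allow $H=1$. Freely indecomposable groups are non-trivial by convention.

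\begin{defi}
A \emph{splitting tree} of $G$ is the Bass--Serre tree \cite{Serre} of a decomposition $G=C\ast C'$ with both factors non-trivial.
\end{defi}

The group $G$ acts without inversions on a splitting tree, and freely and transitively on its edges. An element fills $G$ if and only if it is hyperbolic in every splitting tree. We write $\ell(g)$ for the translation length of $g$ and orient axes in the direction of translation.

\begin{lemma}\label{overlap}
Let $g,h$ be hyperbolic in a splitting tree. If their axes share a segment of length greater than $\ell(g)+\ell(h)$, then they commute. If they commute, then they have the same axis up to orientation and are powers of a common element.
\end{lemma}

\begin{proof}
After inverting $h$ if necessary, both elements translate the common segment in the same direction. Then $gh$ and $hg$ agree on its first edge, so they are equal. Commuting hyperbolic elements preserve each other's axes. The elements of $G$ that act as translations on a given line form a cyclic group, since $G$ acts freely on edges.
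\end{proof}

\emph{From here to the end of Section 4 we assume $G\not\cong D_\infty$.} Then a splitting tree has no leaves, and each edge has an endpoint of valence at least three. To compare different trees, we regard their halfspaces as subsets of $G$.

\begin{defi}
A non-empty set $\Omega\subset G$ is \emph{admissible} for a splitting tree $T$ if it is closed under conjugation and inversion and its elements are hyperbolic in $T$. We let $G$ act on $\Omega$ by conjugation. An oriented edge $e$ divides $T$ into a half-tree behind $e$ and a half-tree ahead of $e$. The \emph{halfspaces} $e^-$ and $e^+$ consist of the $g\in\Omega$ whose attracting end lies in the first and in the second half-tree, respectively.

For an oriented segment $\tau$ with first edge $e$ and last edge $f$ we put $\tau^-=e^-$ and $\tau^+=f^+$. The \emph{branches} at a vertex are the halfspaces $e^+$ of the edges $e$ leaving it. An edge $e$ \emph{cuts} a subset of $\Omega$ if that subset meets both $e^-$ and $e^+$.
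\end{defi}

The branches at any vertex partition $\Omega$. The oriented axis of $g\in\Omega$ contains $\tau$ if and only if $g^{-1}\in\tau^-$ and $g\in\tau^+$. Every edge lies on such an axis, so halfspaces are non-empty. It follows that $\tau^-\cup\tau^+\neq\Omega$ whenever $\tau$ has at least three edges. A formula containing $\pm$ as a superscript of halfspaces is asserted for both signs.

\begin{lemma}\label{halfspaces}
Let $e,f$ be oriented edges and $\tau$ an oriented segment of $T$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau^\pm\subset e^\pm$, then some edge $e_1$ of $\tau$ satisfies $e_1^\pm=e^\pm$.
\item If $e^-\cap f^+=\emptyset$ and $e^-\cup f^+\ne\Omega$, then there is a segment with first edge $e$ and last edge $f$.
\item If $f^+\subsetneq e^+$, then the half-tree ahead of $f$ is properly contained in the half-tree ahead of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
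(a) The edge $e$ is not the reverse of an edge of $\tau$, since $e^+$ meets $\tau^+$. So if $e$ is not an edge of $\tau$, then $\tau$ lies on one side of $e$, say behind it. The half-tree ahead of $e$ then avoids $\tau$ and meets the half-tree ahead of $\tau$, so it is contained in the latter. Hence $e^+=\tau^+$ and we take the last edge of $\tau$.

Two half-trees are nested, or disjoint, or together contain all ends. Since halfspaces are non-empty, the hypotheses of (b) and (c) leave only the stated possibilities.
\end{proof}

\section{Barriers}

In this section and the next, $G=A\ast B$ satisfies condition (iii) of Theorem \ref{T1}. Fix finite symmetric sets $S_A\subset A\setminus\{1\}$ and $S_B\subset B\setminus\{1\}$ that fill $A$ and $B$. They are non-empty. Let $T$ be the Bass--Serre tree of $A\ast B$, and let $e$ be the edge joining the vertices $o_A$ and $o=o_B$ fixed by $A$ and $B$.

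\begin{defi}
A reduced word $u=c_1\cdots c_k$ with $c_1\in A$ and $c_k\in B$ is \emph{full} if every non-trivial element of $S_A\cup S_AS_A\cup S_B\cup S_BS_B$ occurs among $c_1,\dots,c_{k-1}$. We write $\tau_u=[o,uo]$.
\end{defi}

The segment $\tau_u$ is one period of the axis of $u$. Its edges are $e,c_1e,\dots,c_1\cdots c_{k-1}e$, and there are at least four of them.

\begin{lemma}\label{hull}
Let $y$ be a vertex of a splitting tree $T'$ of $G$ and let $K_A(y)=\bigcup_{s\in S_A}[y,sy]$. Then the union $AK_A(y)$ of its $A$-translates is connected. The same holds for $B$.
\end{lemma}

\begin{proof}
Collapse every component of $AK_A(y)$ to a point. The group $A$ acts on the resulting tree without inversions and with trivial edge stabilisers, so vertex stabilisers are free factors of $A$. The stabiliser of the image of $y$ contains $S_A$ and therefore equals $A$. Thus there is only one component.
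\end{proof}

\begin{prop}\label{separation}
Let $u$ be a full word, let $T'$ be any splitting tree of $G$, and let $\Omega$ be admissible for both $T$ and $T'$. Then $T'$ has an oriented edge $f$ with $\tau_u^\pm\subset f^\pm$.
\end{prop}

\begin{proof}
Start with an arbitrary edge $f$ of $T'$. We first find a vertex of $T$ with the following property:
\begin{itemize}
\item[$(\ast)$] at most one branch at this vertex is cut by $f$, and each of $f^-$ and $f^+$ contains a branch at it.
\end{itemize}
Fix a vertex $y_0$ of $T'$. For $x\in G$, label the edge $xe$ of $T$ by the side of $f$ containing $xy_0$. Call a vertex of $T$ \emph{mixed} if both labels occur at it. If $xo_A$ is mixed, then Lemma \ref{hull} shows that $f$ lies in $zK_A(y_0)$ for some $z\in xA$. Only finitely many $z\in G$ have this property, because $K_A(y_0)$ is finite and $G$ acts freely on edges. The same applies to $B$, so there are finitely many mixed vertices.

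Suppose that a half-tree of $T$ contains no mixed vertex. Then all its edges have the same label. If $g$ belongs to the corresponding halfspace, then $g^ne$ has this label for all large $n$, and $g^ny_0$ converges to the attracting end of $g$ in $T'$. So $f$ does not cut this halfspace.

If $f$ cuts no halfspace of $T$, then every vertex satisfies $(\ast)$. Otherwise choose an oriented edge $e_1$ of $T$ such that $f$ cuts $e_1^+$. Extend it to a geodesic $e_1,e_2,\dots$ for as long as this can be done with $f$ cutting every $e_i^+$. The process stops, since along an infinite ray the half-trees ahead would eventually contain no mixed vertex. If $e_k$ is the last edge, then $e_k^+$ is the union of all but one of the branches at its terminal vertex, and none of these is cut. As $e_k^+$ itself is cut, this vertex satisfies $(\ast)$.

After translating $f$, and interchanging the roles of $A$ and $B$ if necessary, we may assume that $(\ast)$ holds at $o_A$. The branches there are the sets $aE$ with $a\in A$, where $E$ is the branch through $e$. The set $E$ contains two disjoint halfspaces of $T$, hence two elements with no common positive power. By Lemma \ref{overlap} these have different attracting ends in $T'$. So the union $Y$ of all lines in $T'$ joining attracting ends of elements of $E$ is a non-empty subtree. An edge of $T'$ cuts $aE$ exactly when it lies in $aY$. Any other edge has $aE$ and $aY$ on the same side.

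We claim that $Y\cap cY=\emptyset$ for some $c\in S_A\cup S_AS_A$. If not, the finitely many subtrees $sY$ with $s\in S_A\cup\{1\}$ meet pairwise, and therefore have a common vertex $y$. Since $S_A$ is symmetric, both $y$ and $sy$ lie in $Y\cap sY$ for every $s\in S_A$. Hence every edge of $AK_A(y)$ cuts two different branches $aE$ and $asE$. By $(\ast)$ there are $a,a'\in A$ with $aE\subset f^-$ and $a'E\subset f^+$. Then $f$ lies on $[ay,a'y]$, which is contained in $AK_A(y)$ by Lemma \ref{hull}. So $f$ cuts two branches at $o_A$, contradicting $(\ast)$. This proves the claim.

An edge $f_1$ on the shortest path from $Y$ to $cY$ satisfies $E\subset f_1^-$ and $cE\subset f_1^+$. Since $c\neq1$ and $u$ is full, $\tau_u$ has consecutive edges $xe$ and $xce$ for some $x\in G$. Then $\tau_u^-\subset xE$ and $\tau_u^+\subset xcE$, and $xf_1$ is the required edge.
\end{proof}

\begin{cor}\label{fullfills}
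Every full word fills $G$.
\end{cor}

\begin{proof}
Let $T'$ be a splitting tree. We first find an element that is hyperbolic in both $T$ and $T'$. Let $h$ be hyperbolic in $T'$. If it is elliptic in $T$, we may assume that $h\in A$. For $1\ne b\in B$ the elements $h$ and $bhb^{-1}$ do not commute, so their axes in $T'$ have bounded intersection. Hence $h^nbh^nb^{-1}$ is hyperbolic in $T'$ for large $n$, and it is visibly hyperbolic in $T$. Thus there is a set $\Omega$ admissible for both trees.

Let $u$ be full, put $\tau=\tau_u$, and take $f$ from Proposition \ref{separation}. The segments $\tau,u\tau,u^2\tau$ are consecutive, so
\[
u^2f^+\subset\Omega\setminus u^2\tau^-\subset u\tau^+\subsetneq\Omega\setminus u\tau^-\subset\tau^+\subset f^+.
\]
By Lemma \ref{halfspaces}(c), $u^2$ maps a half-tree of $T'$ properly into itself. So $u$ is hyperbolic in $T'$.
\end{proof}

\emph{From now on $\Omega$ is the set of all filling elements of $G$.} It is non-empty and admissible for every splitting tree. The group $\Aut(G)$ acts on $\Omega$, and $\alpha\in\Aut(G)$ carries the halfspaces of $C\ast C'$ to those of $\alpha(C)\ast\alpha(C')$.

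\begin{defi}
Let $\beta=(\beta^-,\beta^+)$ be a pair of non-empty subsets of $\Omega$ with $\beta^-\cup\beta^+\ne\Omega$. An oriented edge $f$ is \emph{adapted} to $\beta$ if $\beta^\pm\subset f^\pm$. We call $\beta$ a \emph{barrier} if every splitting tree has an edge adapted to it. For barriers $\beta,\gamma$ we write $\beta<\gamma$ if $\beta^+\cup\gamma^-=\Omega$.
\end{defi}

The two sets of a barrier are disjoint. Thus $\beta<\gamma<\delta$ implies
\begin{equation}\label{strict}
\Omega\setminus\delta^-\subset\gamma^+\subsetneq\Omega\setminus\gamma^-\subset\beta^+ .
\end{equation}
In particular $<$ is a strict partial order. Automorphisms preserve the set of barriers and this order. We call a segment $\tau$ a barrier if $(\tau^-,\tau^+)$ is one. By Proposition \ref{separation}, $\tau_u$ is a barrier for every full word $u$.

\section{Barrier quasimorphisms}

\begin{defi}
A barrier $\gamma$ \emph{lies in} an oriented segment $\tau$ of a splitting tree if $\tau^\pm\subset\gamma^\pm$. Given a barrier $\beta$, let $\theta_\beta(\tau)$ be the supremum of the lengths $k\geq 0$ of chains $\gamma_1<\dots<\gamma_k$ in the $\Aut(G)$-orbit of $\beta$ all of whose members lie in $\tau$. On segments of length zero we put $\theta_\beta=0$.
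\end{defi}

Clearly $\theta_\beta(x\tau)=\theta_\beta(\tau)$ for all $x\in G$.

\begin{lemma}\label{additive}
The function $\theta_\beta$ vanishes on single edges. If a segment $\tau$ is the concatenation of $\tau_1$ and $\tau_2$, then
\[
\theta_\beta(\tau_1)+\theta_\beta(\tau_2)\le\theta_\beta(\tau)\le\theta_\beta(\tau_1)+\theta_\beta(\tau_2)+2 .
\]
In particular $\theta_\beta(\tau)\le2|\tau|$, and moving an endpoint of $\tau$ across one edge changes $\theta_\beta(\tau)$ by at most $2$.
\end{lemma}

\begin{proof}
No barrier lies in a single edge, because its two sets do not cover $\Omega$. We may assume that $\tau_1$ and $\tau_2$ have positive length. If $\gamma$ lies in $\tau_1$ and $\delta$ lies in $\tau_2$, then both lie in $\tau$, and $\gamma<\delta$ since $\tau_1^+\cup\tau_2^-=\Omega$. This gives the first inequality.

Let $\gamma_1<\dots<\gamma_k$ lie in $\tau$. By Lemma \ref{halfspaces}(a) there are edges $e_i$ of $\tau$ adapted to $\gamma_i$. Let $j$ be the largest index such that $e_j$ belongs to $\tau_1$, and put $j=0$ if there is none. For $i<j$ we have
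\[
\gamma_i^+\supset\Omega\setminus\gamma_j^-\supset e_j^+\supset\tau_1^+,
\]
so $\gamma_i$ lies in $\tau_1$. For $i>j+1$ we have $\gamma_i^-\supset\Omega\setminus\gamma_{j+1}^+\supset e_{j+1}^-\supset\tau_2^-$, so $\gamma_i$ lies in $\tau_2$. This gives the second inequality.
\end{proof}

For a splitting tree $T_1$ with a vertex $o_1$, and $x\in G$, define
\[
\lambda_\beta^{T_1}(x)=\lim_{n\to\infty}\frac{\theta_\beta([o_1,x^no_1])}{n}.
\]
By Lemma \ref{additive}, neither the existence nor the value of this limit depends on $o_1$. It is zero if $x$ is elliptic. If $x$ is hyperbolic, it exists because the numerator is superadditive for $o_1$ on the axis. It is at most twice the translation length of $x$ in $T_1$.

\begin{prop}\label{qm}
The function $\lambda_\beta=\lambda_\beta^{T_1}$ does not depend on the splitting tree $T_1$. The \emph{barrier quasimorphism}
\[
\psi_\beta(x)=\lambda_\beta(x)-\lambda_\beta(x^{-1})
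\]
belongs to $V(G)$ and has defect at most $12$.
\end{prop}

\begin{proof}
Let $T_1,T_2$ be splitting trees. For the first statement it suffices to show that $\lambda_\beta^{T_2}(x)\ge\lambda_\beta^{T_1}(x)$ when the right-hand side is positive. Choose $o_1$ on the axis of $x$ in $T_1$ and put $\tau_n=[o_1,x^no_1]$. Some barrier $\delta$ lies in some $\tau_m$. Let $f$ be an edge of $T_2$ adapted to $\delta$.

Let $n\ge m$. Every barrier $\gamma$ lying in $\tau_n$ satisfies $x^{-m}\delta<\gamma<x^n\delta$, and hence
\[
x^{-m}f^-\subset\Omega\setminus x^{-m}\delta^+\subset\gamma^-,\qquad
x^nf^+\subset\Omega\setminus x^n\delta^-\subset\gamma^+ .
\]
Taking $\gamma=\delta$, we see from Lemma \ref{halfspaces}(b) that $T_2$ contains a segment $\tau_n'$ with first edge $x^{-m}f$ and last edge $x^nf$. The same inclusions show that every barrier lying in $\tau_n$ lies in $\tau_n'$, so $\theta_\beta(\tau_n')\ge\theta_\beta(\tau_n)$. For a fixed vertex $o_2$ of $T_2$, the endpoints of $\tau_n'$ stay at bounded distance from $o_2$ and $x^no_2$. Dividing by $n$ gives the desired inequality.

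An automorphism $\alpha$ identifies the tree of $A\ast B$ with the tree of $\alpha(A)\ast\alpha(B)$ and preserves the orbit of $\beta$. So $\lambda_\beta(x)$, computed in the first tree, equals $\lambda_\beta(\alpha(x))$, computed in the second. Thus $\lambda_\beta$ is Aut-invariant. It vanishes on proper free factors, since their elements are elliptic in some splitting tree.

For vertices $p,q$ of $T$ put $F(p,q)=\theta_\beta([p,q])-\theta_\beta([q,p])$. This function is antisymmetric and $G$-invariant, and $|F(p,q)-F(p,c)-F(c,q)|\le2$ for every vertex $c\in[p,q]$. Splitting the three sides of a triangle at its median shows that $x\mapsto F(o,xo)$ is a quasimorphism of defect at most $6$. Its homogenisation is $\psi_\beta$.
\end{proof}

It remains to produce non-zero barrier quasimorphisms. For this we need words that no automorphism can reverse. The next lemma shows that automorphisms cannot destroy repetitions of a barrier. For the rest of the section, axes and translation lengths refer to $T$.

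\begin{lemma}\label{transfer}
Let $g,h\in\Omega$. Suppose that $q$ is a vertex on the axis of $h$, that $\tau=[q,hq]$ is a barrier, and that the oriented axis of $g$ contains $[q,h^mq]$, where $m\geq 1$. Let $\alpha\in\Aut(G)$, and let $f$ be an edge of $T$ adapted to $(\alpha(\tau^-),\alpha(\tau^+))$. Then the oriented axes of $\alpha(g)$ and $\alpha(h)$ share an oriented segment that starts with $f$ and has length greater than $(m-1)\ell(\alpha(h))$.
\end{lemma}

\begin{proof}
For $0\le i<m$ we have $g,h\in h^i\tau^+$ and $g^{-1},h^{-1}\in h^i\tau^-$. Applying $\alpha$ shows that the oriented edge $\alpha(h)^if$ lies on the oriented axes of both $\alpha(g)$ and $\alpha(h)$.
\end{proof}

We may assume that $|A|\ge3$. Choose distinct non-trivial $a,a'\in A$, a non-trivial $b\in B$, and a full word $z$, of length $M$ say. Put
\[
u=z(ab)^Ma'b,\qquad v=z(a'b)^Mab .
\]
These are full words of the same length $r=3M+2$. If $u$ were a proper power, the word $u$ would have a period of length at most $r/2\le2M$. Then each of its letters would occur in the block $(ab)^M$, which fails for $a'$. So $u$ is not a proper power, and likewise $v$ is not. As $u\ne v^{\pm1}$, they do not commute. Let $\mathcal N$ be the set of multiples of $10$ that are at least $r+30$, and define the full words
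\[
w_n=u^{n}v^{2n}u^{3n}v^{4n},\qquad n\in\mathcal N .
\]

\begin{lemma}\label{rigid}
Let $n,n'\in\mathcal N$, $\varepsilon\in\{1,-1\}$ and $\alpha\in\Aut(G)$. If $\alpha(w_n)$ and $w_{n'}^\varepsilon$ have a common positive power, then $n=n'$ and $\varepsilon=1$.
\end{lemma}

\begin{proof}
The axis $L$ of $w_n$ is a concatenation of segments $R_j$, $j\in\Z$, which we call \emph{runs}, corresponding to the displayed powers of $u$ and $v$. The run $R_j$ has length $m_jr$, where the sequence $(m_j)$ repeats $n,2n,3n,4n$ periodically. It consists of $m_j$ periods of a conjugate $h_j$ of $u$ or $v$, and each of these periods is a barrier. The pair $(h_j,h_{j+1})$ is conjugate to $(u,v)$ or $(v,u)$. So by Lemma \ref{overlap},
\begin{equation}\label{near}
\text{the axis of $h_j$ meets $L$ inside the $2r$-neighbourhood of $R_j$.}
\end{equation}
In particular, the $h_j$ commute neither with each other nor with $w_n$. We use primes for the corresponding objects associated with $w_{n'}$.

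Orient $L'$ as the axis of $w_{n'}^\varepsilon$, which is the axis of $\alpha(w_n)$. Apply Lemma \ref{transfer} to $g=w_n$, $h=h_j$ and the first period of $R_j$. We obtain a positively oriented segment $J_j$ of $L'$, with first edge $f_j$, that lies on the axis of $\alpha(h_j)$ and satisfies
\[
|J_j|>(m_j-1)d\ge(n-1)d,\qquad\text{where } d=\ell(\alpha(h_j))\ge2 .
\]

We claim that $J_j$ shares a segment of length greater than $d+r$ with some run $R_k'$. Since $\alpha(h_j)$ does not commute with $\alpha(w_n)$, its axis is not $L'$. So $|J_j|\le d+10n'r$ by Lemma \ref{overlap}, which gives $d\le 10n'r/(n-2)\le n'r/2$. If $J_j$ contains a whole run, that run has length at least $n'r>d+r$. Otherwise $J_j$ is covered by two runs, and one of them meets it in length at least $(n-1)d/2\ge d+n-3>d+r$. This proves the claim.

It follows that $\alpha(h_j)$ commutes with $h_k'$. Neither is a proper power, so $\alpha(h_j)$ equals $h_k'$ or its inverse. The index $k=\pi(j)$ is unique. The same argument applies to $\alpha^{-1}$ and shows that $\pi$ is a bijection of $\Z$.

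Now $d=r$, and \eqref{near} for $L'$ shows that $J_j$ lies in the $2r$-neighbourhood of $R'_{\pi(j)}$. Therefore $m_j-1<m'_{\pi(j)}+4$. Both $m_j$ and $m'_{\pi(j)}$ are multiples of $10$, so $m_j\le m'_{\pi(j)}$, and equality holds by symmetry. Hence $n=n'$. Indexing the runs of $L'=L$ in the same way, we get $\pi(j)\equiv j\pmod4$.

Finally, $f_{j+1}^+\subsetneq f_j^+$. This follows by applying \eqref{strict} to the $\alpha$-images of the first two periods of $R_j$ and the first period of $R_{j+1}$. So $J_{j+1}$ starts after $J_j$ in the chosen orientation of $L'$. Since $|J_j|>|R'_{\pi(j)}|-r$, the segment $J_j$ starts within distance $3r$ of the point where $R'_{\pi(j)}$ starts in this orientation. Runs are longer than $6r$, so $R'_{\pi(j+1)}$ comes after $R'_{\pi(j)}$. Thus $\varepsilon\pi$ is an increasing bijection of $\Z$, that is, $\pi(j+1)=\pi(j)+\varepsilon$. Reducing modulo $4$ gives $\varepsilon=1$.
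\end{proof}

\begin{prop}\label{independent}
For $n\in\mathcal N$ let $\beta_n$ be the barrier $[o,w_n^{N}o]$ with $N=\ell(w_n)+2$, and put $\psi_n=\psi_{\beta_n}$. Then $\psi_n(w_n)>0$, and $\psi_n(w_{n'})=0$ for all $n'\in\mathcal N$ with $n'<n$.
\end{prop}

\begin{proof}
The translates of $\beta_n$ by powers of $w_n^N$ form a chain, so $\lambda_{\beta_n}(w_n)\ge1/N$. Now let $x=w_{n'}^\varepsilon$ with $n'\le n$ and $\varepsilon\in\{1,-1\}$, and suppose that $\lambda_{\beta_n}(x)>0$. It suffices to show that $x=w_n$.

For some $\alpha\in\Aut(G)$ the barrier $\alpha(\beta_n)$ lies in a segment of the oriented axis of $x$. Then $g=\alpha^{-1}(x)$ satisfies $g\in\beta_n^+$ and $g^{-1}\in\beta_n^-$, so its oriented axis contains $[o,w_n^No]$. By Lemma \ref{transfer}, the oriented axes of $x$ and $\alpha(w_n)$ share an oriented segment of length greater than
\[
(N-1)\,\ell(\alpha(w_n))\ge\ell(\alpha(w_n))+\ell(x).
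\]
By Lemma \ref{overlap} the two elements have a common positive power, and Lemma \ref{rigid} gives $x=w_n$.
\end{proof}

\section{Repeated free factors}

We now turn to the obstruction behind Theorem \ref{T2}. It concerns any free factor that occurs many times, whether or not that factor is freely indecomposable.

\begin{prop}\label{repeated}
Let $G=K\ast H_1\ast\dots\ast H_n$, where $K$ is any group and each $H_i$ is isomorphic to $H=H_1$. Let $p_K$ and $p_H$ be the canonical retractions of $K\ast H$ onto its two factors. Every $\psi\in\QA(G)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The restriction of $\psi$ to $H$ has defect at most $2D(\psi)/n$.
\item If $x=k_0h_1k_1\cdots h_mk_m$ with $k_j\in K$ and $h_j\in H$, then
\[
|\psi(x)-\psi(p_K(x))-\psi(p_H(x))|\le\frac{2mD(\psi)}{n}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $D=D(\psi)$ and fix isomorphisms $H\to H_i$. Extend them by the identity on $K$ to isomorphisms $K\ast H\to K\ast H_i$, written $x\mapsto x^{(i)}$. Each of these extends to an automorphism of $G$. Put
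\[
\Delta(x)=x^{(1)}x^{(2)}\cdots x^{(n)},\qquad \Psi(x)=\psi(\Delta(x)).
\]
Since $\psi(x^{(i)})=\psi(x)$, we have
\begin{equation}\label{amplify}
|\Psi(x)-n\psi(x)|\le(n-1)D .
\end{equation}

Let $k\in K$, $h\in H$ and $y\in K\ast H$. Set $g_i=(ky^{(1)})\cdots(ky^{(i-1)})\,k$. Moving the letters $h^{(i)}$ to the left gives the identity
\[
\Delta(khy)=\big(g_1h^{(1)}g_1^{-1}\big)\cdots\big(g_nh^{(n)}g_n^{-1}\big)\,\Delta(ky)=\alpha(\Delta(h))\,\Delta(ky),
\]
where $\alpha$ is the endomorphism of $G$ that is the identity on $K$ and conjugation by $g_i$ on $H_i$. The element $g_i$ belongs to $P_{i-1}=K\ast H_1\ast\dots\ast H_{i-1}$. So if $\alpha$ restricts to an automorphism of $P_{i-1}$, then on $P_i=P_{i-1}\ast H_i$ it is a factor automorphism followed by a partial conjugation. By induction $\alpha\in\Aut(G)$. Consequently
\begin{equation}\label{delete}
|\Psi(khy)-\Psi(h)-\Psi(ky)|\le D,
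\end{equation}
with a bound that does not depend on $n$.

Taking $k=1$ and $y\in H$ shows that $\Psi|_H$ has defect at most $D$. By \eqref{amplify} its homogenisation is $n\psi|_H$, which proves (a).

For (b), use \eqref{delete} to remove the letters $h_1,\dots,h_m$ from $x$ in turn, and then use the bound on the defect of $\Psi|_H$ to multiply them together. This gives
\[
|\Psi(x)-\Psi(p_K(x))-\Psi(p_H(x))|\le2mD .
\]
Apply this to $x^N$, which has an expression with $Nm$ letters from $H$. Divide by $nN$, use \eqref{amplify}, and let $N\to\infty$.
\end{proof}

We also need the following standard consequence of the Kurosh subgroup theorem.

\begin{lemma}\label{kurosh}
Let $G=\ast_{i\in I}G_i$ with all $G_i$ freely indecomposable. Every automorphism of $G$ permutes the conjugacy classes of those $G_i$ that are not infinite cyclic.
\end{lemma}

\begin{proof}
A freely indecomposable subgroup that is not infinite cyclic is conjugate into a factor, and this factor is not infinite cyclic either. So for $G_i\not\cong\Z$ and $\alpha\in\Aut(G)$, the group $\alpha(G_i)$ lies in a conjugate $C$ of such a factor, and $\alpha^{-1}(C)\ge G_i$ again lies in a conjugate of a factor. Distinct conjugates of factors intersect trivially, so $\alpha^{-1}(C)=G_i$.
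\end{proof}

\section{Proofs of the main results and examples}

\begin{proof}[Proof of Theorem \ref{T1}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. Suppose that $g$ fills $G$. If the letters from $A$ in its reduced form were contained in a proper free factor $A'$ of $A$, then $g$ would lie in the proper free factor $A'\ast B$ of $G$. The same holds for $B$, so (ii) implies (iii).

Assume (iii). The quasimorphisms $\psi_n$ of Proposition \ref{independent} belong to $V(G)$, have defect at most $12$, and satisfy $|\psi_n(x)|\le2\ell(x)$. So for every $(c_n)\in\ell^1(\mathcal N)$ the series $\sum_nc_n\psi_n$ converges pointwise to an element of $V(G)$. If $n$ is the least index with $c_n\ne0$, its value at $w_n$ is $c_n\psi_n(w_n)\ne0$. Hence $\ell^1(\mathcal N)$ embeds linearly in $V(G)$, which gives (iv).
\end{proof}

\begin{cor}\label{finite}
Let $G\not\cong D_\infty$ be a non-trivial free product. If $G$ is the normal closure of a finite set, or a free product of finitely many freely indecomposable groups, then $V(G)$ has dimension at least $2^{\aleph_0}$.
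\end{cor}

\begin{proof}
A set that normally generates a group fills it. In the first case both factors are normally generated by finite sets, being quotients of $G$, so (iii) holds. For the second case, any non-trivial element fills a freely indecomposable group. If two non-trivial groups are filled by finite sets, then so is their free product, by Theorem \ref{T1} or, for $D_\infty$, by finite generation. So (iii) follows by induction on the number of factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that infinitely many factors are infinite cyclic, and let $\psi\in\QA(G)$. Given $g\in G$, let $t$ generate an infinite cyclic factor that does not appear in the reduced form of $g$. Both $t^{-1}$ and $gt$ are automorphic images of $t$. Hence $\psi(gt)=\psi(t)=0$ and $|\psi(g)|\le D(\psi)$. A bounded homogeneous function vanishes, so $\psi=0$.

Now suppose that only finitely many factors are infinite cyclic. They all belong to $G_0$, so $\ker p$ is characteristic by Lemma \ref{kurosh}. Therefore $p^*\QA(G_0)\subset\QA(G)$, and this subspace clearly meets $X$ trivially.

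Write $G=G_0\ast G_\infty$, where $G_\infty$ is the product of the remaining factors, and let $q\colon G\to G_\infty$ be the retraction killing $G_0$. Let $\psi\in\QA(G)$, and let $H$ be the product of finitely many factors of $G_\infty$. For every $n$ we can group the factors of $G$ as $K\ast H_1\ast\dots\ast H_n$ with $G_0\le K$ and $H_i\cong H_1=H$. On $G_0\ast H$ the retractions $p_K$ and $p_H$ agree with $p$ and $q$. Letting $n\to\infty$ in Proposition \ref{repeated} shows that $\psi|_H$ is a homomorphism and that $\psi=\psi\circ p+\psi\circ q$ on $G_0\ast H$. As $H$ was arbitrary, this identity holds on $G$, and $\psi\circ q$ is a homomorphism. Automorphisms of $G_0$ extend to $G$, so $\psi|_{G_0}\in\QA(G_0)$. Hence $\psi\circ p$ is Aut-invariant, and $\psi\circ q=\psi-\psi\circ p$ belongs to $X$. This proves the decomposition.

If $\psi$ vanishes on letters, then $\psi\circ q=0$, so $\psi$ is determined by its restriction to $G_0$. This restriction is zero if $G_0$ has at most one factor. It is also zero if $G_0\cong D_\infty$, where every element is conjugate to its inverse.

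In all other cases there is a finite set $J$ of at least two factors of $G_0$ with three properties: it contains all infinite cyclic factors, it contains every factor isomorphic to one of its members, and its free product $G_J$ is not $D_\infty$. By Lemma \ref{kurosh} the retraction $G\to G_J$ has characteristic kernel. So it pulls $V(G_J)$ back injectively to a subspace of $\QA(G)$ whose elements vanish on letters. This subspace is infinite-dimensional by Corollary \ref{finite}.
\end{proof}

\begin{remark}\label{homs}
The summand $X$ is easy to compute. If some factor $\langle t\rangle$ is infinite cyclic, the transvections $t\mapsto gt$ force $X=0$. Otherwise Lemma \ref{kurosh} identifies $X$ with the direct product of the spaces $\Hom(C,\R)^{\Aut(C)}$, where $C$ runs over the isomorphism types that occur infinitely often.
\end{remark}

\begin{proof}[Proof of Corollary \ref{normcor}]
Every element of $D_\infty$ is a product of at most two conjugates of the generators. If infinitely many factors are infinite cyclic, then writing $g=(gt)t^{-1}$ as above expresses every element as a product of two automorphic images of one fixed element. In both cases all Aut-invariant norms are bounded.

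Otherwise, choose a finite set $J$ of at least two factors that contains all the infinite cyclic ones and has free product $G_J\not\cong D_\infty$. Let $p_J\colon G\to G_J$ be the retraction and let $0\ne\psi\in V(G_J)$. By Lemma \ref{kurosh}, every $\alpha\in\Aut(G)$ can be written as $\alpha'\rho$, where $\rho$ permutes the factors and $\alpha'$ preserves the conjugacy class of each factor that is not infinite cyclic. Then $\alpha'$ descends to an automorphism of $G_J$. So for every letter $s$ we get $\psi(p_J(\alpha(s)))=\psi(p_J(\rho(s)))=0$. The word norm $\nu$ with respect to all automorphic images of letters is Aut-invariant, and it satisfies $|\psi(p_J(g))|\le D(\psi)\nu(g)$. Hence it is stably unbounded.
\end{proof}

\begin{example}
Write $C^{\ast\infty}$ for the free product of countably infinitely many copies of $C$. By Theorem \ref{T2} and Remark \ref{homs}, the groups
\[
(\Z/2)^{\ast\infty},\qquad(\Z/3)^{\ast\infty},\qquad \Z/2\ast(\Z/3)^{\ast\infty},\qquad\Z\ast(\Z^2)^{\ast\infty}
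\]
have no unbounded Aut-invariant quasimorphism, although each has a stably unbounded Aut-invariant norm. For $G=\Z/2\ast\Z/3\ast(\Z/5)^{\ast\infty}$ the space $\QA(G)$ is infinite-dimensional, and all its elements factor through $\Z/2\ast\Z/3$. For the Baumslag--Solitar group $C=BS(1,2)$ the space $\QA(C^{\ast\infty})$ is one-dimensional.
\end{example}

\begin{example}\label{wild}
Consider Kurosh's group \cite{Kur} and the minimal grope group,
\begin{align*}
\Gamma_1&=\langle a_0,a_1,\dots,b_1,b_2,\dots\mid a_{n-1}=[a_n,b_n]\ \ (n\geq1)\rangle,\\
\Gamma_2&=\langle x_s\mid x_s=[x_{s0},x_{s1}]\rangle,
\end{align*}
where $s$ runs over all finite binary strings. Both are ascending unions of free groups. Eliminating $a_0$ and $x_\emptyset$ shows that $\Gamma_1\cong\Gamma_1\ast\Z$ and $\Gamma_2\cong\Gamma_2\ast\Gamma_2$.

A free factor of $\Gamma_1$ containing $a_{n-1}$ meets the free group $\langle a_n,b_n\rangle$ in a free factor containing $[a_n,b_n]$. It therefore contains $a_n$ and $b_n$. So $a_0$ fills $\Gamma_1$, and in the same way $x_\emptyset$ fills $\Gamma_2$. By Theorem \ref{T1}, both $V(\Gamma_1)$ and $V(\Gamma_2)$ are infinite-dimensional.

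Neither group is a free product of freely indecomposable groups. Indeed, the filling element rules out infinitely many factors, and the isomorphisms above rule out finitely many. Note also that $\Gamma_2$ is isomorphic to each of its finite free powers, whereas $\QA(\Gamma_2^{\ast\infty})=0$ by Proposition \ref{repeated}(a), because $\Gamma_2$ is perfect.
\end{example}

\section{Aut-invariant stable commutator length}

Let $[\Aut(G),G]$ be the subgroup generated by the elements $\alpha(g)g^{-1}$ with $\alpha\in\Aut(G)$ and $g\in G$. Let $\cl_{\Aut}$ be the word length with respect to these elements, and put $\scl_{\Aut}(x)=\lim_n\cl_{\Aut}(x^n)/n$. This is a case of the invariant stable commutator length of Kawasaki and Kimura \cite{KK}. The duality theorem of \cite{KKMM}, in the form stated in \cite[Section 3]{FW}, says that
\[
\scl_{\Aut}(x)=\sup\Big\{\frac{|\psi(x)|}{2D(\psi)}\ :\ \psi\in\QA(G),\ D(\psi)>0\Big\}
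\]
for all $x\in[\Aut(G),G]$, where the supremum of the empty set is $0$.

\begin{cor}
If $G$ satisfies the equivalent conditions of Theorem \ref{T1}, then $\scl_{\Aut}$ is positive on some commutator. If $G$ is as in Theorem \ref{T2}, then $\scl_{\Aut}$ vanishes identically if and only if one of the following holds:
\begin{enumerate}
\item infinitely many factors are infinite cyclic;
\item $G_0$ is trivial or infinite dihedral;
\item $G_0$ is a single factor and $\QA(G_0)$ consists of homomorphisms.
\end{enumerate}
\end{cor}

\begin{proof}
The defect of a homogeneous quasimorphism is the supremum of its values on commutators \cite[Lemma 2.24]{Cal}. So by duality, $\scl_{\Aut}$ vanishes identically if $\QA(G)$ consists of homomorphisms, and it is positive on some commutator otherwise. A non-zero function vanishing on all letters is not a homomorphism. The two statements now follow from Theorems \ref{T1} and \ref{T2}.
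\end{proof}

\end{document}
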